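\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{{\mathbb C\mathbb P}^1}
\newcommand{\Z}{{\cal Z}}
\newcommand{\U}{{\cal U}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Geometry of the space of Zoll metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The docile Zoll metrics on the two-sphere, which LeBrun and Mason obtained on moduli spaces of holomorphic discs, are shown to form an open contractible set, parametrized by the odd functions satisfying an explicit second-order inequality. It is also proved that any Zoll metric whose geodesics all bisect the area is round.
\end{abstract}

\sloppy

\paragraph{0. Introduction.}
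The deformations of a compact complex submanifold form, under Kodaira's hypothesis \cite{K}, a complex manifold. Merkulov \cite{M} gave general conditions under which this manifold inherits torsion-free connections. In particular, a moduli space of hypersurfaces $X_t$ with $H^1(X_t,{\cal O})=0$ has a projective connection, and in a fibred setting a twisted volume form reduces the holonomy of the induced connections. These results are local on the moduli space. One would like to use such constructions to describe the {\em global}\, solutions of a geometric problem.

A classical test case is that of {\em Zoll metrics}\, on $S^2$, whose geodesics are all simple closed curves of length $2\pi$. Zoll \cite{Zo} found examples of revolution. Funk \cite{F} predicted, and Guillemin \cite{G} proved, that the Zoll deformations of the round metric depend on one odd function. LeBrun and Mason \cite{LM1} showed that every Zoll sphere is a moduli space of holomorphic discs in ${\mathbb C\mathbb P}^2$ with boundary on a Lagrangian ${\mathbb R\mathbb P}^2$. In \cite{LM2} they proved a non-perturbative converse for the surfaces which they call {\em docile}. They also showed that any two docile surfaces are isotopic. Their isotopy does not preserve the Lagrangian condition, so it passes through connections which are not metric. The classification of Zoll metrics is incomplete \cite{AG}, and it is not known whether they form a connected space \cite{Be,S}.

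In this paper we determine the docile part of that space. Theorem~\ref{main} identifies it, in a fixed conformal class, with an explicit {\em star-shaped}\, set of odd functions on $S^2$, and shows that it is open among all Zoll metrics. This is a global form of the picture of Funk and Guillemin, with no smallness assumption. It follows that every docile Zoll metric can be deformed to the round one through Zoll metrics, keeping all its isometries. The same tools give a rigidity theorem with no docility hypothesis: a Zoll metric whose geodesics all bisect the area is round (Theorem~\ref{bisect}). This contains Green's solution \cite{Gr} of the Blaschke conjecture for surfaces. We have not found either result in the literature.

We do not settle the connectedness of the whole space. Section~6 shows that non-docile Zoll metrics exist, although the examples given there also lie in the component of the round metric.

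Several ingredients are borrowed. The two existence theorems of section~1 are due to LeBrun and Mason, and we use them on a double cover, as is done in \cite{BP}. The Fourier analysis of section~3 is that of Guillemin and Kazhdan \cite{GK}. Section~4 uses the classical relation between surfaces in hyperbolic space and Lagrangian families of geodesics \cite{E,GG}. Section~5 was suggested by Matsushima's theorem \cite{Ma}, and the conjugate function in section~6 comes from Pestov and Uhlmann \cite{PU}. Everything is smooth, and all spaces carry the $C^\infty$ topology.

\paragraph{1. The existence theorems of LeBrun and Mason.}
Put
$$
A=\{(z,w)\in\PP\times\PP \mid z\neq w\},\qquad
\Upsilon=\frac{dz\wedge dw}{(z-w)^2}.
$$
By an {\em involution}\, we mean a smooth involution $\varphi$ of $\PP$ without fixed points. It is {\em Lagrangian}\, if $\Re\Upsilon$ vanishes on its graph. An example is the antipodal map $z\mapsto-1/\bar z$, on whose graph $\Upsilon=dz\wedge d\bar z/(1+|z|^2)^2$.

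The quotient of $\PP\times\PP$ by the interchange of factors is ${\mathbb C\mathbb P}^2$, and the diagonal becomes a conic $Q$. The graphs of involutions project precisely to the docile surfaces \cite[Lemma 1]{LM2}. The two-valued holomorphic 2-form of \cite{LM2} lifts to a constant multiple of $\Upsilon$. The Lagrangian condition there agrees with ours, since both hold for the antipodal map.

A {\em $\varphi$-disc}\, is a smooth map $F:\{|\zeta|\leq1\}\to\PP$, holomorphic in the interior, such that
$$
F(-\zeta)=\varphi(F(\zeta))\ \mbox{ for }|\zeta|=1,\qquad
F(\zeta)\neq F(-\zeta)\ \mbox{ for }\zeta\neq0,\qquad F'(0)\neq0 .
$$
The pair $(F(\zeta),F(-\zeta))$ descends to a disc in ${\mathbb C\mathbb P}^2$, with parameter $\zeta^2$, which meets $Q$ once and transversely. In this language, Theorem~1 of \cite{LM2}, together with Proposition~1 of that paper and its proof, reads as follows.

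\medskip
(I) {\em Let $\varphi$ be an involution. Every $\varphi$-disc is an embedding. For each $x\in\PP$ there is a $\varphi$-disc with $F(0)=x$, unique up to rotation of $\zeta$.}
\medskip

The discs in ${\mathbb C\mathbb P}^2$ are embedded and have normal Maslov index one \cite[Propositions 1 and 2]{LM2}, so the disc version of Kodaira's theorem \cite{L} applies: they are Fredholm regular and move in two real parameters. A non-zero normal variation of index one has no interior zero, so the point of intersection with $Q$ is a local coordinate on the moduli space. Apply the implicit function theorem in H\"older spaces of each order, and use the uniqueness in (I). It follows that the $\varphi$-discs form a smooth circle bundle $P$ over $\PP$, that $F(\zeta)$ is smooth in $(F,\zeta)$, and that this family depends continuously on $\varphi$.

Let $\Z$ be the space of Zoll metrics on $M=\PP$ in the standard conformal class. For $g\in\Z$ denote the unit tangent bundle by $SM$. A {\em twistor map}\, of $g$ is a smooth map $\nu:SM\to\PP$, constant along the geodesic flow, with the following property. For each $v\in S_xM$ the map $\zeta\mapsto\nu(\zeta v)$, $|\zeta|=1$, extends holomorphically to a map $F_v$ of the disc such that
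$$F_v(0)=x,\qquad F_v'(0)\neq0,\qquad F_v(\zeta)\neq F_v(-\zeta)\ \mbox{ for }0<|\zeta|\leq1 .
$$

(II) {\em Every $g\in\Z$ has a twistor map $\nu$ such that $\Re\Upsilon$ pulls back to zero under $v\mapsto(\nu(v),\nu(-v))$.}
\medskip

This is the construction of \cite{LM1}, summarized in the introduction of \cite{LM2}. There the closed unit disc bundle modulo $\pm1$ is mapped to ${\mathbb C\mathbb P}^2$, holomorphically on each fibre. The boundary is collapsed along geodesics onto a Lagrangian ${\mathbb R\mathbb P}^2$, the interior goes diffeomorphically onto the complement, and the zero section goes onto $Q$. To obtain (II), lift this map to the double covers branched over the zero section and over $Q$, and normalize it by a M\"obius transformation.

\paragraph{2. The metric on the moduli space of discs.}
LeBrun and Mason \cite{LM2} associate a Zoll metric with each Lagrangian involution. We need a formula for this metric, and so give a direct proof. Define
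$$
g_\varphi=\frac{4\,|dx|^2}{|F'(0)|^2},
$$
where $F$ is a $\varphi$-disc with $F(0)=x$. This is independent of the coordinate $x$. By section~1 it is a smooth conformal metric which depends continuously on $\varphi$. The construction commutes with holomorphic and antiholomorphic automorphisms of $\PP$, and the antipodal map gives the round metric.

\begin{theorem}\label{metric}
If $\varphi$ is Lagrangian, then $g_\varphi\in\Z$. The formula $v=iF'(0)/2$ identifies $P$ with $SM$, and $\nu(v)=F(1)$ is a twistor map and a submersion.
\end{theorem}
{\em Proof}. The identification $P=SM$ is clear. For $0<|\zeta|\leq1$ let $\Omega(\zeta)$ be the 2-form on $P$ obtained by pulling back $\Upsilon$ under $F\mapsto(F(\zeta),F(-\zeta))$. It is holomorphic and odd in $\zeta$. Write $F=x+a\zeta+\cdots$ and $\vartheta=dx/a$. Then
$$
\Omega(\zeta)=-\frac{dx\wedge da}{2a^2\zeta}+O(\zeta)=-\frac{d\vartheta}{2\zeta}+O(\zeta).
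$$
Hence $\Omega(\zeta)+\frac12(\zeta^{-1}d\vartheta-\zeta\, d\bar\vartheta)$ is holomorphic in the disc and vanishes at $\zeta=0$. It is imaginary on the unit circle because $\varphi$ is Lagrangian, so it vanishes identically. Now $2\Im\vartheta=\Re(dx/v)$ is the Liouville form $\lambda$ of $g_\varphi$. Setting $\zeta=1$ we get
\begin{equation}\label{liou}
\nu^*\sigma=-\frac i2\,d\lambda,\qquad \sigma=({\rm id},\varphi)^*\Upsilon .
\end{equation}

The form $d\lambda$ has rank two, and its kernel is spanned by the geodesic field. Thus $\nu$ is a submersion whose fibres are tangent to that field. The fibres are compact, and they are connected because $\PP$ is simply connected. So each fibre is one closed orbit. Two points of a fibre lying over the same $x$ would be discs $F(\zeta)$ and $F(e^{i\alpha}\zeta)$ with $F(1)=F(e^{i\alpha})$. As $F$ is injective, they coincide. All geodesics are therefore simple closed curves.

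By (\ref{liou}) and Stokes' theorem the geodesics have a common length $L$. Since $SM\simeq SO(3)$, the circle bundle $\nu$ has Euler number $\pm2$, and so $2L=2|\int\sigma|$. The first projection $A\to\PP$ has contractible fibres, so the graph of $\varphi$ is homotopic in $A$ to that of the antipodal map. Hence $\int\sigma=-2\pi i$ and $L=2\pi$. $\Box$

\paragraph{3. First integrals.}
Let $g=e^{2q}|dx|^2\in\Z$, and denote a unit vector by its component $v\in{\mathbb C}$. A function on $SM$ has a Fourier series $u=\sum u_k$, where $u_k=c_k(x)v^k$ and $c_k\,dx^k$ is a smooth $k$-differential. The geodesic field acts by
$$
X(cv^k)=(c_x-2kq_xc)\,v^{k+1}+e^{-2q}c_{\bar x}\,v^{k-1}.
$$
We write $X=\eta_++\eta_-$ accordingly. Let $W(g)$ be the space of smooth complex functions $u$ on $SM$ such that
$$
Xu=0,\qquad u=u_{-1}+u_1+u_3+\cdots .
$$

\begin{lemma}\label{W}
The map $u\mapsto u_{-1}$ is an isomorphism of $W(g)$ onto the three-dimensional space of holomorphic vector fields on $\PP$. The twistor map of $g$ is unique up to the substitution $v\mapsto-v$.
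\end{lemma}
{\em Proof}. The lowest non-zero term $u_k$ of $u\in W(g)$ satisfies $\eta_-u_k=0$, so it is a holomorphic $k$-differential. There are none on $\PP$ for $k\geq1$. This proves injectivity.

The map $(z,w)\mapsto(1,z+w,zw)/(z-w)$ identifies $A$ with the quadric $f_2^2-4f_1f_3=1$ in ${\mathbb C}^3$. Given a twistor map, let $f:SM\to{\mathbb C}^3$ be the composite of $v\mapsto(\nu(v),\nu(-v))$ with this embedding. It is an odd first integral. On each fibre it extends to the disc with only a simple pole at the centre, so its components lie in $W(g)$. Writing $F_v'(0)=\kappa(x)v$, we find that its lowest term is
\begin{equation}\label{low}
\frac{(1,2x,x^2)}{2\kappa v}.
\end{equation}
Hence $\kappa$ is holomorphic, and so is a non-zero constant. Together with (II), this proves surjectivity. Moreover, $\kappa f$ is determined by $g$, and the equation of the quadric then determines $\kappa^2$. Thus $f$ is unique up to sign. $\Box$
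\vspace{2mm}

We call $g\in\Z$ {\em docile}\, if its twistor map is a submersion. To see that this is an open condition we need an estimate.

Let $\pi:SM\to N$ be the projection onto the surface of oriented geodesics, and let $V$ generate the rotation of the fibres of $SM\to M$. Along a geodesic $\gamma$ we obtain a $2\pi$-periodic curve
$$
Y(t)=\pi_*V\in T_\gamma N .
$$
We have $Y'=\pi_*[X,V]$, and $X,V,[X,V]$ is a frame. So in polar coordinates $(|Y|,\beta)$, taken for an auxiliary metric on $N$, neither $|Y|$ nor $\beta'$ vanishes. In particular $Y(t)$ runs through all directions. The Liouville measure on $SM$ is the product of $dt$ and the area form $\omega$ on $N$ defined by $\pi^*\omega=d\lambda$. We denote the $L^2$ norm by $\|\cdot\|$, and identify the unit bundles of conformal metrics by rescaling.

\begin{lemma}\label{est}
Let $g_j\to g$ in $\Z$. For every $m$ there is a constant $C$ such that $\|u\|_{H^m}\leq C\|u\|$ for all $j$ and all $u\in W(g_j)$.
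\end{lemma}
{\em Proof}. First fix one metric. Put $D=-iV$ and $|u|_s^2=\sum|k|^{2s}\|u_k\|^2$, and write $u=U\circ\pi$. Then
$$
V^mu=\nabla^mU(Y,\ldots,Y)+\mbox{terms of lower order in }U .
$$
A symmetric $m$-form on $T_\gamma N$ is determined by its values on the vectors $Y(t)$. By induction on $m$ we get
\begin{equation}\label{vert}
\|U\|_{H^m}\leq C|u|_m .
\end{equation}

Consider the positive function $\chi=|\beta'|\,|Y|^{-2m-1}$ on $SM$ and the number
$$
b=\langle\chi D^{m+1}u,D^mu\rangle .
$$
Integrate along the geodesics first. The coefficient of $\nabla^{m+1}U\otimes\nabla^m\bar U$ is a multiple of
$$
\oint\chi\,Y^{\otimes(2m+1)}dt=\oint\left(Y/|Y|\right)^{\otimes(2m+1)}|d\beta|=0 .
$$
Any other term with $m+1$ derivatives of $U$ has at most $m-1$ derivatives of $\bar U$, and can be integrated by parts on $N$. Hence $|b|\leq C|u|_m^2$, by (\ref{vert}).

On the other hand, $(|D|-D)u=2u_{-1}$. Write $\chi=c+\tau^2$ with a constant $c>0$ and a smooth real function $\tau$. The commutator $[|D|,\tau]$ is bounded in $L^2$ on each circle, uniformly over $M$. Therefore
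$$
\Re b\geq c\,|u|^2_{m+1/2}-C|u|^2_m .
$$
It follows that $|u|_{m+1/2}\leq C|u|_m$. The inequality $|u|_m\leq\varepsilon|u|_{m+1/2}+C_\varepsilon\|u\|$ now gives $|u|_m\leq C\|u\|$, and (\ref{vert}) gives the estimate.

Finally, the geodesic flows of the $g_j$ are free circle actions which converge in $C^\infty$. For large $j$, a finite family of slices for the flow of $g$ provides charts on all the quotients. The auxiliary metrics may be obtained by averaging one metric on $SM$ over these actions. All the data above then converge, so the constants are uniform in $j$. $\Box$

\begin{proposition}\label{homeo}
The map $\varphi\mapsto g_\varphi$ is a homeomorphism from the space of Lagrangian involutions onto the set of docile metrics, and this set is open in $\Z$.
\end{proposition}
{\em Proof}. The map is continuous, and $g_\varphi$ is docile by Theorem~\ref{metric}. It is injective by Lemma~\ref{W}, since $\varphi(\nu(v))=\nu(-v)$.

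Let $g$ be docile. The fibres of $\nu$ are connected, so $\nu$ induces a diffeomorphism $N\to\PP$. Reversal of geodesics becomes an involution $\varphi$, which is Lagrangian by (II), and the $F_v$ are $\varphi$-discs. Thus $g_\varphi=4g/|\kappa|^2$. Comparing the lengths of geodesics gives $g_\varphi=g$.

Now let $g_j\to g$ in $\Z$, and use the notation of Lemma~\ref{W}. By (\ref{low}), the lowest terms of $\kappa_jf^{(j)}$ converge to that of $\kappa f$. If the norms $\|\kappa_jf^{(j)}\|$ were unbounded, we could normalize and apply Lemma~\ref{est} to obtain a non-zero element of $W(g)$ with $u_{-1}=0$. This contradicts Lemma~\ref{W}. So the norms are bounded, and the same two lemmas give $\kappa_jf^{(j)}\to\kappa f$ in $C^\infty$.

The equation of the quadric gives $\kappa_j^2\to\kappa^2$. After a choice of signs, $f^{(j)}\to f$ and hence $\nu_j\to\nu$. For large $j$ the map $\nu_j$ is therefore a submersion, and the relation $\varphi_j(\nu_j(v))=\nu_j(-v)$ shows that $\varphi_j\to\varphi$. $\Box$

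\paragraph{4. Odd functions and Zoll metrics.}
Identify $\PP$ with the unit sphere $S^2\subset{\mathbb R}^3$ by stereographic projection. For a function $h$ of $n\in S^2$ with $h^2+|\nabla h|^2<1$, put
$$
r=\sqrt{1-h^2},\qquad p=\frac{\nabla h}{r},\qquad
y=hn+\nabla h,\qquad \rho=\sqrt{1-|y|^2}.
$$
Let $\U$ be the set of {\em odd}\, functions $h$ such that $h^2+|\nabla h|^2<1$ and
\begin{equation}\label{ineq}
\left|\nabla^2h(e,e)+h\right|<\left(1-(p\cdot e)^2\right)\sqrt{1-|p|^2}
\end{equation}
for every unit tangent vector $e$ of $S^2$.

\begin{theorem}\label{main}
For $h\in\U$ the map
$$
\psi_h(n)=\frac{ry+\rho n}{r+\rho h}
$$
is a diffeomorphism of $S^2$, and the relation $\varphi_h(\psi_h(n))=\psi_h(-n)$ defines a Lagrangian involution. The assignment $h\mapsto g_{\varphi_h}$ is an $O(3)$-equivariant homeomorphism of $\U$ onto the open set of all docile metrics in $\Z$, and it sends $0$ to the round metric. The set $\U$ is star-shaped about $0$.
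\end{theorem}
{\em Proof}. We work in Minkowski space ${\mathbb R}^{1,3}$, with scalar product of signature $(-+++)$, and regard $S^2$ as the set of future null rays $[k]$. In a stereographic coordinate these rays are spanned by
$$
k_*(z)=(1+|z|^2,\ 2\Re z,\ 2\Im z,\ 1-|z|^2),\qquad
\langle k_*(z),k_*(w)\rangle=-2|z-w|^2 .
$$
Let $k=e^ak_*(z)$, and let $l$ be the multiple of $k_*(w)$ with $\langle k,l\rangle=-2$. Then
\begin{equation}\label{alpha}
\alpha:=\langle dk,l\rangle=-2\,da-4\Re\frac{dz}{z-w},\qquad d\alpha=4\Re\Upsilon .
\end{equation}

{\em From involutions to functions}. Let $\varphi$ be Lagrangian. Take a section $k$ of the future null cone over $S^2$ and put $l=k\circ\varphi$. Dividing $k$ by the $\varphi$-invariant function $(-\langle k,l\rangle/2)^{1/2}$, we arrange that $\langle k,l\rangle=-2$. The remaining freedom is $k\mapsto e^ak$ with $a\circ\varphi=-a$, which changes $\alpha$ to $\alpha-2\,da$. The form $\alpha$ is closed by (\ref{alpha}), and $\varphi^*\alpha=-\alpha$. So there is exactly one choice of $k$ with $\alpha=0$.

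For this choice $dk$ and $dl$ take values in the spacelike plane $E=\{k,l\}^\perp$. Both are isomorphisms onto $E$, because $[k]$ and $[l]$ are diffeomorphisms. Write $dl=-B\,dk$. The endomorphism $B$ of $E$ is invertible, and it is symmetric since $d\alpha=0$.

We claim that $B$ is positive definite. Consider a point where the time component $k^0$ is maximal. There $dk^0=0$, so all vectors of $E$ have zero time component. Along a curve through this point with $\dot k=e$, we have $\langle\ddot k,k\rangle=-|e|^2$ and $\langle\ddot k,l\rangle=\langle e,Be\rangle$. Hence
$$
0\geq\ddot k^0=\frac12\left(|e|^2l^0-\langle e,Be\rangle k^0\right).
$$
Thus $B>0$ at this point. As $B$ is everywhere symmetric and invertible, $B>0$ everywhere.

Put $T=(k+l)/2$ and $S=(k-l)/2$. These are orthogonal unit vectors, timelike and spacelike respectively. The map $dS=\frac12(1+B)\,dk$ is an isomorphism onto $E$, and
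\begin{equation}\label{shape}
dT=R\,dS,\qquad R=(1-B)(1+B)^{-1},\qquad -1<R<1 .
\end{equation}
Write $S=(h,n)/r$ with $n\in S^2$, $|h|<1$ and $r=\sqrt{1-h^2}$. Differentiation gives
\begin{equation}\label{first}
\langle dS,dS\rangle=\frac{1}{r^2}\left(|dn|^2-\frac{dh^2}{r^2}\right).
\end{equation}
This form is positive definite. Hence $n:S^2\to S^2$ is a local diffeomorphism, and so a diffeomorphism. We take $n$ as the independent variable. Since $S\circ\varphi=-S$, the function $h(n)$ is odd.

Write $T=(1,y)/\rho$, where $|y|<1$ and $\rho=\sqrt{1-|y|^2}$. The equations $\langle T,S\rangle=\langle T,dS\rangle=0$ say that $y\cdot n=h$ and $y\cdot dn=dh$. Thus $y=hn+\nabla h$ and $h^2+|\nabla h|^2<1$. Moreover $n\cdot dy=0$, so
\begin{equation}\label{second}
\langle dT,dS\rangle=\frac{dy\cdot dn}{\rho r}=\frac{\nabla^2h+h\,|dn|^2}{\rho r}.
\end{equation}
We have $\rho/r=\sqrt{1-|p|^2}$. By (\ref{first}) and (\ref{second}), the condition $-1<R<1$ in (\ref{shape}) is exactly (\ref{ineq}). Hence $h\in\U$.

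{\em From functions to involutions}. Given $h\in\U$, define $S=(h,n)/r$ and $T=(1,y)/\rho$. They are orthogonal unit vectors, and $dS$ and $dT$ take values in $E=\{S,T\}^\perp$. Since $|p|<1$, formula (\ref{first}) shows that $dS$ is an isomorphism onto $E$. By (\ref{second}) and (\ref{ineq}), $dT=R\,dS$ with $R$ symmetric and $-1<R<1$.

The vectors $k=T+S$ and $l=T-S$ are null, with $\langle k,l\rangle=-2$, and $dk=(1+R)\,dS$ is an isomorphism onto $E$. Therefore $[k]$ is a diffeomorphism of $S^2$, and it is given by the formula for $\psi_h$. As $T$ is even and $S$ is odd, $l(n)=k(-n)$. So $([k],[l])$ parametrizes the graph of $\varphi_h$. Finally $\langle dk,l\rangle=0$, and $\varphi_h$ is Lagrangian by (\ref{alpha}).

The two constructions are mutually inverse, by the uniqueness of the normalized section $k$. They commute with $O(3)$. They are continuous, since they involve only algebraic operations, differentiation, composition, a normalized primitive, and inversion of a diffeomorphism. Proposition~\ref{homeo} now gives the asserted homeomorphism. For $h=0$ the involution is the antipodal map.

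{\em The set $\U$ is star-shaped}. Replace $h\in\U$ by $sh$, where $0\leq s\leq1$. The left side of (\ref{ineq}) is multiplied by $s$. The vector $p$ is multiplied by
$$
s\sqrt{\frac{1-h^2}{1-s^2h^2}}\in[0,1],
$$
so the right side does not decrease. Thus $sh\in\U$. $\Box$
\vspace{2mm}

A Zoll metric in an arbitrary conformal class is called docile if it is isometric to a docile element of $\Z$.

\begin{corollary}\label{contr}
The docile metrics form an open contractible subset of the space of all Zoll metrics on $S^2$. Each docile metric $g$ is joined to a round metric by a path of Zoll metrics which are invariant under every isometry of $g$.
\end{corollary}
{\em Proof}. The space $\cal C$ of conformal structures on $S^2$ is contractible. The uniformizing map, normalized at three points, depends continuously on the conformal structure \cite{EE}. Hence the space of all Zoll metrics is homeomorphic to ${\cal C}\times\Z$, and its docile part is an open subset homeomorphic to ${\cal C}\times\U$.

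The isometry group of $g\in\Z$ is a compact group of conformal transformations, so we may assume that it lies in $O(3)$. It then fixes the corresponding function $h$, and hence every $sh$. $\Box$

\paragraph{5. Geodesics which bisect the area.}
By the Gauss--Bonnet theorem, every geodesic of a Zoll metric bisects the total curvature. The corresponding condition on the area is rigid. In this section docility is not assumed.

\begin{theorem}\label{bisect}
If every geodesic of a Zoll metric on $S^2$ divides the sphere into two parts of equal area, then the metric has constant curvature.
\end{theorem}
{\em Proof}. We may assume that $g\in\Z$, and use the notation of section~3. Let ${\cal A}(\gamma)$ be the area of the disc to the left of $\gamma\in N$. A vector $J\in T_\gamma N$ corresponds to a normal Jacobi field, which we regard as a function $J(t)$. Up to fixed signs,
$$
\omega(Y(t),J)=\pm J(t),\qquad d{\cal A}(J)=\pm\oint J(t)\,dt .
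$$
Since $\cal A$ is constant, $\oint Y(t)\,dt=0$ for every $\gamma$. Hence, for $u=U\circ\pi\in W(g)$,
\begin{equation}\label{zero}
\sum_k k\,\|u_k\|^2=\langle Du,u\rangle
=-i\int_N\bar U\;dU\!\left(\oint Y\,dt\right)\omega=0 .
\end{equation}

Write $u_{-1}+u_1=\xi(v)$ for a complex 1-form $\xi$ on $M$. The term of degree zero in $Xu=0$ is $\eta_+u_{-1}+\eta_-u_1=0$, which says that $\xi$ is coclosed. On the sphere this means $*\xi=da$ for a complex function $a$. Since $\int da\wedge d\bar a=0$, the $(1,0)$ and $(0,1)$ parts of $\xi$ have the same $L^2$ norm. That is, $\|u_1\|=\|u_{-1}\|$.

Equation (\ref{zero}) now reduces to $\sum_{k\geq3}k\|u_k\|^2=0$. So every element of $W(g)$ is a first integral linear in the velocity, that is, a complex Killing field. By Lemma~\ref{W} the Killing algebra has dimension at least three, and the curvature is constant. $\Box$
\vspace{2mm}

Suppose that a Zoll metric has an isometric involution without fixed points which maps each geodesic to itself. This is the case for the lift of a Zoll metric on ${\mathbb R\mathbb P}^2$, after rescaling. By Brouwer's theorem the involution interchanges the two discs bounded by any geodesic, so Theorem~\ref{bisect} applies. We recover Green's theorem \cite{Gr}.

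\paragraph{6. Examples.}
1. The set $\U$ contains every odd function such that
$$
h^2+|\nabla h|^2\leq\frac14,\qquad |\nabla^2h(e,e)+h|\leq\frac35\quad\mbox{for all unit }e .
$$
Indeed, then $|p|^2\leq1/4$, and the right side of (\ref{ineq}) is at least $(3/4)^{3/2}>3/5$. No bound on higher derivatives is needed.
\vspace{2mm}

2. Not every Zoll metric is docile. In polar coordinates $(t,\theta)$ on $S^2$, the metric
$$
g=(1+a(\cos t))^2dt^2+\sin^2t\,d\theta^2
$$
is Zoll whenever $a$ is smooth and odd, $|a|<1$ and $a(1)=0$ \cite[Corollary 4.16]{B}. Let $\psi$ be the angle between a unit vector and the meridian, and let $c=\sin t\sin\psi$ be the Clairaut integral. In the coordinates $(t,\theta,\psi)$, the geodesic fields of $g$ and of the round metric are related by
$$
(1+a)X=X_0+a\,\frac{\sin\psi}{\sin t}\,\partial_\theta .
$$
The twistor map $\nu_0$ of the round metric sends a great circle to one of its poles. In the coordinate $\tan(t/2)e^{i\theta}$ it satisfies $\partial_\theta\nu_0=i\nu_0$ and $|\nu_0|^2=(1+c)/(1-c)$.

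Let $G(c)$ be a real even function supported in $1/4\leq|c|\leq3/4$. Expand $G(\sin t\sin\psi)=\sum G_j$ in Fourier modes of $\psi$; only even $j$ occur. Put $H=G_0+2\sum_{j>0}G_j$, so that $\Re H=G(c)$. From $X_0G=0$ we get
$$
X_0H=(\eta_--\eta_+)G_0=-i\sin\psi\;G_0'(t).
$$
Choose $a=\sin t\;G_0'(t)$. This is a smooth odd function of $\cos t$ which vanishes near the poles. If $|a|<1$, then $\nu=\nu_0e^H$ satisfies $X\nu=0$, and $e^{G_0}\tan(t/2)e^{i\theta}$ is a holomorphic coordinate for $g$. Since $H$ extends to an even holomorphic function on each fibre disc, $\nu$ is the twistor map of $g$. Its modulus depends only on $c$, and
$$
\frac{d}{dc}\log|\nu|=G'(c)+\frac1{1-c^2}.
$$

Now take $G=3m^{-1}\chi(c)\cos mc$, where $\chi$ is an even cut-off function equal to $1$ near $|c|=1/2$. For large $m$ the last expression changes sign, so $\nu$ is not a submersion. On the other hand,
$$
a=\frac{\sin t\cos t}{2\pi}\int_0^{2\pi}G'(\sin t\sin\psi)\sin\psi\,d\psi=O(m^{-1/2})
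$$
uniformly in $t$, by van der Corput's lemma. Thus for large $m$ the metric $g$ is Zoll and not docile.

This metric is still joined to the round one, by replacing $a$ with $sa$. Together with Corollary~\ref{contr}, this shows that all Zoll metrics of revolution and all docile Zoll metrics lie in one path component. Whether there is any other component remains open.

\end{document}
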